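\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ldif}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of the continuum limit for discrete NLS]{A short proof of the continuum limit for discrete NLS with long-range lattice interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirkpatrick, Lenzmann and Staffilani proved that solutions of the cubic discrete nonlinear Schr\"odinger equation on $h\Z$ with long-range interactions converge weakly, as $h \to 0$, to solutions of a fractional or classical NLS on $\R$. We give a short proof of their theorem. The lattice solution is exactly the restriction to $h\Z$ of a solution of the same difference equation posed on the whole line, and the latter can be compared with the limit by Gronwall's inequality in the ordinary Sobolev space $H^\alpha(\R)$. No discrete Sobolev spaces, discrete energy estimates, dispersive estimates or weak compactness arguments are needed.

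The proof also shows that the convergence is strong in the energy space, uniformly on bounded time intervals, and that neighboring sites need not interact.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple derivation of the fractional nonlinear Schr\"odinger equation (NLS) from a lattice model. The basic example, motivated by charge transport in biopolymers, is the equation
\begin{equation} \label{eq:model}
i \frac{d}{dt} u_h(t,x_m) = \frac{1}{\beta(h)} \sum_{n \neq m} \frac{u_h(t,x_m) - u_h(t,x_n)}{|m-n|^{1+2s}} \pm |u_h(t,x_m)|^2 u_h(t,x_m)
\end{equation}
on the sites $x_m = mh$, $m \in \Z$. Kirkpatrick, Lenzmann and Staffilani \cite{KLS} showed that, as $h \to 0^+$, the piecewise linear interpolation $p_h u_h$ converges weakly-$*$ to a solution of
$$
i \partial_t u = c(-\Delta)^\alpha u \pm |u|^2 u .
$$
There are three regimes.
\begin{itemize}
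\item If $\frac12 < s < 1$ and $\beta(h) = h^{2s}$, the limit is nonlocal and $\alpha = s$.
\item If $s > 1$ and $\beta(h) = h^2$, the limit is local and $\alpha = 1$.
\item If $s = 1$, then again $\alpha = 1$, but the right scaling is $\beta(h) = h^2 \log(1/h)$.
\end{itemize}

The proof in \cite{KLS} builds a scale of discrete Sobolev spaces, with embedding, interpolation and duality estimates that are uniform in $h$. It compares these norms with the discrete energy, which takes extra work when $s=1$, and then identifies a weak limit. Hong and Yang \cite{HY} replaced the compactness step by a Gronwall argument and obtained convergence in $L^2$, with a rate, for powers of the nearest-neighbor Laplacian. In one dimension with $\alpha > \frac12$ their argument can do without Strichartz estimates. It still needs uniform discrete Sobolev bounds for $u_h$, and estimates for the failure of $p_h$ to commute with the linear flow and with the nonlinearity. Chauleur \cite{Cha} proved convergence in higher Sobolev norms for nearest-neighbor interactions and smoother data, using Shannon interpolation, aliasing estimates and bounds on the growth of discrete norms. For related models, see \cite{CA,Cho,G}.

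We avoid all uniform estimates on the lattice by one observation. Equation \eqref{eq:model} involves only shifts by multiples of $h$ and a pointwise nonlinearity. It therefore makes sense for functions on $\R$, and a solution $w_h$ in $H^\alpha(\R)$ restricts to a solution on $h\Z$. With the right initial datum, this restriction is $u_h$, and so
\begin{equation} \label{eq:idea}
p_h u_h - u = p_h (w_h - u) + (p_h u - u) .
\end{equation}
Now $w_h$ and $u$ solve equations in the same space with the same nonlinearity, and both linear flows are unitary there. Hence $w_h \to u$ as soon as the symbols of the linear parts converge pointwise. The operator $p_h$ is applied only at the end, and it never has to be commuted with anything.

The individual tools are not new. Letting a difference scheme act on functions of a continuous variable, and deducing convergence from stability and consistency, goes back at least to Lax and Richtmyer \cite{LR}; see also Trotter \cite{T}. Lattice wave equations are posed on the line in, e.\,g., \cite{EEE}. In \cite[Section 3.4]{KLS} the linear operator is already extended to the line, in order to act on test functions, and the limit of its symbol is found. A continuity argument like the one in Lemma \ref{lem:stab} below is used in \cite[Section 4.3]{LNXZ} for smooth solutions of a nonlocal NLS on the torus. Our contribution is to point out that extending the \emph{nonlinear} problem to the line reduces the theorem of \cite{KLS} to such standard arguments.

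\section{Formulation of the Main Result} \label{sec:main}

We work with the class of interactions introduced in \cite{KLS}.

\begin{defin}[The class $\mathcal{K}_s$]
Let $J = (J_n)_{n \geq 1}$ be a sequence of nonnegative numbers. For $0 < s < \infty$, we write $J \in \mathcal{K}_s$ if $n^{1+2s} J_n$ has a limit $A \in (0,\infty)$ as $n \to \infty$. We write $J \in \mathcal{K}_\infty$ if $J_n$ decays faster than every power of $n$.
\end{defin}

From now on, $0 < h < 1$ and $J \in \mathcal{K}_s$ with $\frac12 < s \leq \infty$ and $J \not\equiv 0$. We put $\alpha := \min\{s,1\}$ and define $\beta(h)$ and $c > 0$ by
\begin{equation} \label{eq:constants}
\begin{array}{lll}
\beta(h) = h^{2s}, & \displaystyle c = 2A \int_0^\infty \frac{1 - \cos y}{y^{1+2s}} \, dy, & \quad \text{if } \frac12 < s < 1, \\[2.5ex]
\beta(h) = h^2 \log(1/h), \quad & c = A, & \quad \text{if } s = 1, \\[1.5ex]
\beta(h) = h^2, & c = \sum_{n \geq 1} n^2 J_n, & \quad \text{if } 1 < s \leq \infty.
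\end{array}
\end{equation}
Let $F(f) := \pm |f|^2 f$, with either sign, let $\Ldif := c(-\Delta)^\alpha$, and set
\begin{equation} \label{eq:Lh}
(\Ldif_h f)(x) := \frac{1}{\beta(h)} \sum_{n \neq 0} J_{|n|} \big[ f(x) - f(x - nh) \big] .
\end{equation}
Given $v \in H^\alpha(\R)$, the discrete problem is
\begin{equation} \label{eq:disc}
i \partial_t u_h = \Ldif_h u_h + F(u_h) \quad \text{on } h\Z, \qquad u_h(0,x_m) = v_h(x_m) := \frac1h \int_{x_m}^{x_{m+1}} v(x) \, dx,
\end{equation}
and the continuum problem is
\begin{equation} \label{eq:cont}
i \partial_t u = \Ldif u + F(u) \quad \text{on } \R, \qquad u(0) = v .
\end{equation}

Our conventions are $\hat f(k) = \int_\R f(x) e^{-ikx} dx$, $\jp{k} = (1+k^2)^{1/2}$ and $\| f \|_{H^\sigma}^2 = \frac{1}{2\pi} \int_\R \jp{k}^{2\sigma} |\hat f(k)|^2 dk$. We write $L^2_h = \ell^2(h\Z)$ and $L^\infty_h = \ell^\infty(h\Z)$; these two spaces will only be used with $h$ fixed. We rely on two textbook facts.
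\begin{itemize}
\item[(S1)] For $\sigma > \frac12$, the space $H^\sigma(\R)$ embeds continuously into the bounded continuous functions, and $\| fg \|_{H^\sigma} \leq C \| f \|_{H^\sigma} \| g \|_{H^\sigma}$; see \cite[Chapter 3]{LP}.
\item[(S2)] Let $e^{-itG}$ be a strongly continuous group on a Banach space $X$, and let $F : X \to X$ be Lipschitz on bounded sets. For each $f \in X$, the equation
\begin{equation} \label{eq:duhamel}
w(t) = e^{-itG} f - i \int_0^t e^{-i(t-\tau)G} F(w(\tau)) \, d\tau
\end{equation}
has a unique maximal solution $w \in C^0([0,T_*);X)$, and $w$ is unbounded if $T_* < \infty$; see \cite[Chapter 6, Theorem 1.4]{P}.
\end{itemize}
As usual, solutions of $i \partial_t w = Gw + F(w)$ are understood in the sense of \eqref{eq:duhamel}. For bounded $G$ they are the same as $C^1$ solutions. On each of the spaces $H^\alpha(\R)$, $L^2_h$ and $L^\infty_h$, our cubic $F$ is Lipschitz on bounded sets, and $\Ldif_h$ is bounded because $\sum_n J_n < \infty$.

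The statement of the main theorem presupposes the following well-known fact, which we prove for completeness.

\begin{prop} \label{prop:gwp}
Problems \eqref{eq:disc} and \eqref{eq:cont} have unique global solutions $u_h \in C^1([0,\infty);L^2_h)$ and $u \in C^0([0,\infty);H^\alpha(\R))$.
\end{prop}

\begin{proof}
We have $v_h \in L^2_h$ by the Cauchy--Schwarz inequality. By (S2), it suffices to bound the two maximal solutions. The $L^2_h$ norm of $u_h$ is constant, since $\Ldif_h$ is self-adjoint and $\overline{u_h} F(u_h)$ is real. The solution $u$ conserves mass and energy; see Appendix \ref{app:cons}. Fix $\sigma \in (\frac12,\alpha)$. By (S1) and H\"older's inequality,
$$
\int_\R |u|^4 \leq C \| u \|_2^2 \| u \|_{H^\sigma}^2 \leq C \| u \|_2^{4 - 2\sigma/\alpha} \| u \|_{H^\alpha}^{2\sigma/\alpha} .
$$
The conservation laws thus give $\| u \|_{H^\alpha}^2 \leq C(v) \big( 1 + \| u \|_{H^\alpha}^{2\sigma/\alpha} \big)$, which bounds $u$ because $\sigma < \alpha$.
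\end{proof}

For a function $f$ on $h\Z$, or a continuous function $f$ on $\R$, let
\begin{equation} \label{eq:ph}
(p_h f)(x) := \sum_{m \in \Z} f(x_m) \, \Lambda\Big( \frac{x - x_m}{h} \Big), \qquad \Lambda(x) := \max\{ 1 - |x|, 0 \} .
\end{equation}
This is the function that agrees with $f$ on $h\Z$ and is affine on each $[x_m,x_{m+1}]$.

\begin{thm}[Continuum Limit] \label{thm:main}
Let $J \in \mathcal{K}_s$ with $\frac12 < s \leq \infty$ and $J \not\equiv 0$. Let $\alpha = \min\{s,1\}$, and take $\beta(h)$ and $c$ from \eqref{eq:constants}. For $v \in H^\alpha(\R)$, let $u_h$ and $u$ be the global solutions of \eqref{eq:disc} and \eqref{eq:cont}. Then, for every $0 < T < \infty$,
\begin{equation} \label{eq:strong}
\sup_{0 \leq t \leq T} \| p_h u_h(t) - u(t) \|_{H^\alpha} \to 0 \quad \text{as } h \to 0^+ .
\end{equation}
In particular, $p_h u_h \rightharpoonup u$ weakly-$*$ in $L^\infty([0,T];H^\alpha(\R))$.
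\end{thm}

\begin{remark}
1.) The last assertion, under the additional hypothesis $J_1 > 0$, is \cite[Theorem 2.1]{KLS}. That hypothesis serves there to make the discrete energy coercive, which we do not need. To our knowledge, \eqref{eq:strong} has not been proved before for this class of interactions.

2.) Unlike \cite{HY}, we do not give a rate of convergence, and we do not treat cases in which the energy space fails to embed into $L^\infty$.
\end{remark}

\subsection*{Plan of the Paper}
Section \ref{sec:prelim} contains two linear lemmas, one on $p_h$ and one on the flow of $\Ldif_h$. In Section \ref{sec:line} we pose the discrete equation on the line and compare its solution with $u_h$ and with $u$. Theorem \ref{thm:main} follows in Section \ref{sec:proof}. Appendix \ref{app:symbol} computes the limit of the symbol of $\Ldif_h$, and is the only place where the three regimes are treated separately. Appendix \ref{app:cons} checks the conservation laws used in Proposition \ref{prop:gwp}.

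\section{Preliminaries} \label{sec:prelim}

\subsection{Piecewise linear interpolation}
The first lemma is of a kind familiar from approximation theory. Its proof is the usual one by Poisson summation; compare \cite[Section 3]{Cha} for Shannon interpolation.

\begin{lemma} \label{lem:interp}
There is a constant $B = B(\alpha)$ such that every $f \in H^\alpha(\R)$ satisfies
$$
\| p_h f \|_{H^\alpha} \leq B \| f \|_{H^\alpha} \quad \text{for } 0 < h < 1, \qquad \lim_{h \to 0^+} \| p_h f - f \|_{H^\alpha} = 0 .
$$
\end{lemma}

\begin{proof}
Suppose first that $f$ is a Schwartz function, and write $k_j := k + 2\pi j/h$. By \eqref{eq:ph} and Poisson summation,
$$
\widehat{p_h f}(k) = \hat\Lambda(hk) \, g(k), \qquad \hat\Lambda(\theta) = \frac{4 \sin^2(\theta/2)}{\theta^2}, \qquad g(k) := \sum_{j \in \Z} \hat f(k_j) .
$$
Let $0 < |k| < \pi/h$ and put $\rho_j := \jp{k}^{2\alpha} / \jp{k_j}^{2\alpha}$. Since $\jp{k} \leq 2\pi/h$, $|k_j| \geq \pi |j|/h$ and $\alpha > \frac12$, we have
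$$
\sum_{j \in \Z} \rho_j \leq B := 1 + \sum_{j \neq 0} (2/|j|)^{2\alpha} < \infty .
$$
Since $|k| \leq |k_j|$ and $\alpha \leq 1$, we also have
$$
0 \leq \hat\Lambda(hk_j) = \frac{4 \sin^2(hk/2)}{h^2 k_j^2} \leq \frac{k^2}{k_j^2} \leq \frac{\jp{k}^2}{\jp{k_j}^2} \leq \rho_j .
$$
Using these two bounds, the identity $g(k_j) = g(k)$, and then the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\sum_j \jp{k_j}^{2\alpha} |\widehat{p_h f}(k_j)|^2 \leq B \jp{k}^{2\alpha} |g(k)|^2
& = B \, \Big| \sum_j \rho_j^{1/2} \jp{k_j}^{\alpha} \hat f(k_j) \Big|^2 \\
& \leq B^2 \sum_j \jp{k_j}^{2\alpha} |\hat f(k_j)|^2 .
\end{align*}
Integration over $|k| < \pi/h$ gives $\| p_h f \|_{H^\alpha} \leq B \| f \|_{H^\alpha}$.

On each interval $[x_m,x_{m+1}]$, the function $r = f - p_h f$ vanishes at both endpoints, so $r'$ has mean zero, and $r'' = f''$ in the interior. Poincar\'e's inequalities on these intervals give $\| r \|_2 \leq h \| r' \|_2 \leq h^2 \| f'' \|_2$. Hence $p_h f \to f$ in $H^1(\R)$, and so in $H^\alpha(\R)$.

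For general $f$, take Schwartz functions $f_n \to f$ in $H^\alpha(\R)$. For fixed $h$, the sequence $p_h f_n$ is Cauchy in $H^\alpha(\R)$, and it converges uniformly to $p_h f$ by (S1). So the bound holds for $f$. Finally, $\limsup_{h \to 0^+} \| p_h f - f \|_{H^\alpha} \leq (B+1) \| f - f_n \|_{H^\alpha}$ for every $n$, which proves the convergence.
\end{proof}

\subsection{Strong convergence of the linear flow}
On $H^\alpha(\R)$, the operator \eqref{eq:Lh} is the Fourier multiplier with the real symbol
\begin{equation} \label{eq:symbol}
\omega_h(k) = \frac{2}{\beta(h)} \sum_{n=1}^\infty J_n \big[ 1 - \cos(nhk) \big] .
\end{equation}
Thus $e^{-it\Ldif_h}$ is unitary on $H^\alpha(\R)$, as is $e^{-it\Ldif}$. We fix $0 < T < \infty$ from here on and define the seminorm
$$
\delta_h(f) := \sup_{0 \leq t \leq T} \big\| (e^{-it\Ldif_h} - e^{-it\Ldif}) f \big\|_{H^\alpha} \leq 2 \| f \|_{H^\alpha} .
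$$

\begin{lemma} \label{lem:linear}
For every $f \in H^\alpha(\R)$, we have $\delta_h(f) \to 0$ as $h \to 0^+$.
\end{lemma}

\begin{proof}
Since $|e^{ia} - e^{ib}| \leq \min\{2,|a-b|\}$ for real $a$ and $b$,
$$
\delta_h(f)^2 \leq \frac{1}{2\pi} \int_\R \min\Big\{ 2, \, T \big| \omega_h(k) - c|k|^{2\alpha} \big| \Big\}^2 \jp{k}^{2\alpha} |\hat f(k)|^2 \, dk .
$$
The integrand tends to zero pointwise by Lemma \ref{lem:symbol}, and dominated convergence applies.
\end{proof}

\section{The Discrete Evolution Problem on the Line} \label{sec:line}

Consider the sliding average
$$
a_h(x) := \frac1h \int_0^h v(x+y) \, dy, \qquad x \in \R .
$$
It belongs to $H^\alpha(\R)$ and satisfies $a_h(x_m) = v_h(x_m)$ for all $m$. By the continuity of translations,
\begin{equation} \label{eq:data}
\| a_h - v \|_{H^\alpha} \leq \sup_{0 \leq y \leq h} \| v(\cdot + y) - v \|_{H^\alpha} \to 0 \quad \text{as } h \to 0^+ .
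\end{equation}
Let $w_h \in C^1([0,T_h);H^\alpha(\R))$ be the maximal solution, given by (S2), of
\begin{equation} \label{eq:line}
i \partial_t w_h = \Ldif_h w_h + F(w_h) \quad \text{on } \R, \qquad w_h(0) = a_h .
\end{equation}

\begin{lemma}[Restriction] \label{lem:restr}
We have $w_h(t,x_m) = u_h(t,x_m)$ for all $0 \leq t < T_h$ and $m \in \Z$.
\end{lemma}

\begin{proof}
By (S1), restriction to $h\Z$ is a bounded linear map from $H^\alpha(\R)$ to $L^\infty_h$. It commutes with $F$, which acts pointwise. It commutes with $\Ldif_h$, because the series \eqref{eq:Lh} converges in norm and involves only shifts by multiples of $h$. Hence $w_h|_{h\Z}$ is a $C^1$ solution of \eqref{eq:disc} in $L^\infty_h$. So is $u_h$, since $L^2_h$ embeds continuously into $L^\infty_h$. The two agree by the uniqueness in (S2) with $X = L^\infty_h$.
\end{proof}

\begin{lemma}[Stability] \label{lem:stab}
We have $T_h > T$ for all sufficiently small $h$, and
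$$
\sup_{0 \leq t \leq T} \| w_h(t) - u(t) \|_{H^\alpha} \to 0 \quad \text{as } h \to 0^+ .
$$
\end{lemma}

\begin{proof}
Let $I_h := [0,T] \cap [0,T_h)$. Subtracting the integral equations for $w_h$ and $u$, we find for $t \in I_h$ that
\begin{align*}
w_h(t) - u(t) = {} & e^{-it\Ldif_h}(a_h - v) + \big( e^{-it\Ldif_h} - e^{-it\Ldif} \big) v \\
& - i \int_0^t \big( e^{-i(t-\tau)\Ldif_h} - e^{-i(t-\tau)\Ldif} \big) F(u(\tau)) \, d\tau \\
& - i \int_0^t e^{-i(t-\tau)\Ldif_h} \big[ F(w_h(\tau)) - F(u(\tau)) \big] \, d\tau .
\end{align*}
The sum of the first three terms has $H^\alpha$ norm at most
$$
\eps_h := \| a_h - v \|_{H^\alpha} + \delta_h(v) + \int_0^T \delta_h\big( F(u(\tau)) \big) \, d\tau .
$$
The integrand is at most $2 \| F(u(\tau)) \|_{H^\alpha}$, which is bounded on $[0,T]$. So $\eps_h \to 0$ by \eqref{eq:data}, Lemma \ref{lem:linear} and dominated convergence.

Let $K$ be a Lipschitz constant for $F$ on the closed ball in $H^\alpha(\R)$ with center $0$ and radius $1 + \max_{[0,T]} \| u \|_{H^\alpha}$. Take $h$ so small that $\eps_h e^{KT} < 1$. The function $d(t) := \| w_h(t) - u(t) \|_{H^\alpha}$ is continuous on $I_h$, and $d(0) < 1$. On any interval $[0,t_0] \subset I_h$ on which $d \leq 1$, we have
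$$
d(t) \leq \eps_h + K \int_0^t d(\tau) \, d\tau ,
$$
and hence $d(t) \leq \eps_h e^{KT} < 1$ by Gronwall's inequality. There is therefore no first time at which $d = 1$, and $d \leq \eps_h e^{KT}$ on all of $I_h$. In particular $w_h$ is bounded on $I_h$, so $T_h > T$ by (S2). Thus $I_h = [0,T]$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Let $h$ be so small that $T_h > T$. Since $p_h f$ depends only on the values of $f$ on $h\Z$, Lemma \ref{lem:restr} gives $p_h u_h = p_h w_h$ on $[0,T]$, which is \eqref{eq:idea}. By Lemma \ref{lem:interp},
$$
\| p_h u_h(t) - u(t) \|_{H^\alpha} \leq B \| w_h(t) - u(t) \|_{H^\alpha} + \| p_h u(t) - u(t) \|_{H^\alpha} .
$$
The first term tends to zero uniformly on $[0,T]$ by Lemma \ref{lem:stab}. So does the second: the operators $p_h$ are uniformly bounded on $H^\alpha(\R)$ and converge strongly to the identity, so they converge uniformly on the compact set $u([0,T])$. This proves \eqref{eq:strong}. Convergence in the norm of $L^\infty([0,T];H^\alpha(\R))$ implies weak-$*$ convergence, which is the last assertion. \hfill $\blacksquare$

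\appendix

\section{Asymptotics for $\omega_h(k)$} \label{app:symbol}

The following limit is known from \cite[Section 3.4 and Appendix A]{KLS}. We prove it directly, without first treating pure powers.

\begin{lemma} \label{lem:symbol}
For every $k \in \R$, we have $\omega_h(k) \to c|k|^{2\alpha}$ as $h \to 0^+$.
\end{lemma}

\begin{proof}
Fix $k$. For finite $s$, let $M := \sup_n n^{1+2s} J_n < \infty$.

\medskip
{\bf Case $\frac12 < s < 1$.} We have $\omega_h(k) = 2 \int_0^\infty g_h(y) \, dy$ with the step function
$$
g_h(y) := n^{1+2s} J_n \, \frac{1 - \cos(nhk)}{(nh)^{1+2s}}, \qquad n = \lceil y/h \rceil .
$$
For fixed $y > 0$ we have $n \to \infty$ and $nh \to y$, so $g_h(y) \to A (1 - \cos ky) y^{-1-2s}$. Since $nh \geq y$ and $s > \frac12$,
$$
0 \leq g_h(y) \leq M \min\{ k^2 y^{1-2s}, \, 2 y^{-1-2s} \},
$$
and the right side is integrable on $(0,\infty)$. Dominated convergence and a rescaling of $y$ give the limit $c|k|^{2s}$.

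\medskip
{\bf Case $s = 1$.} Here $J_n \leq M n^{-3}$, so the terms with $n > 1/h$ contribute $O(h^2)$ to $\beta(h) \omega_h(k)$. In the other terms we use $|2(1 - \cos\theta) - \theta^2| \leq \theta^4$. The total error is at most $M k^4 h^4 \sum_{n \leq 1/h} n = O(h^2)$. Therefore
$$
\omega_h(k) = \frac{1}{\log(1/h)} \Big( k^2 \sum_{n \leq 1/h} n^2 J_n + O(1) \Big) .
$$
Since $n^2 J_n = (A + o(1))/n$, this tends to $A k^2$.

\medskip
{\bf Case $1 < s \leq \infty$.} The quantity $2h^{-2}[1 - \cos(nhk)]$ lies between $0$ and $n^2 k^2$ and tends to $n^2 k^2$. Since $\sum_n n^2 J_n < \infty$, dominated convergence applies to the sum \eqref{eq:symbol}.
\end{proof}

\section{Conservation Laws for the Continuum Problem} \label{app:cons}

Write $(f,g) := \operatorname{Re} \int_\R \overline{f} g$, extended to the pairing between $H^\alpha(\R)$ and $H^{-\alpha}(\R)$.

\begin{lemma}
If $u \in C^0([0,T_*);H^\alpha(\R))$ solves \eqref{eq:cont}, then the mass $(u,u)$ and the energy $\frac12 (\Ldif u, u) \pm \frac14 \int_\R |u|^4$ are constant in time.
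\end{lemma}

\begin{proof}
By \eqref{eq:duhamel}, the function $z = e^{it\Ldif} u$ is $C^1$ with values in $H^\alpha(\R)$, and $\partial_t z = -i e^{it\Ldif} F(u)$. Since $(u,u) = (z,z)$ and $(\Ldif u,u) = (\Ldif z,z)$, we get
$$
\frac{d}{dt} \, \frac12 (u,u) = (u, -iF(u)) = 0, \qquad \frac{d}{dt} \, \frac12 (\Ldif u,u) = (\Ldif u, -iF(u)) .
$$
Moreover, $u$ is $C^1$ with values in $H^{-\alpha}(\R)$, and $\partial_t u = -i\Ldif u - iF(u)$. In the identity
$$
\int_\R |g|^4 - \int_\R |f|^4 = \big( (|f|^2 + |g|^2)(f+g), \, g - f \big),
$$
take $f = u(t)$ and $g = u(t+\tau)$, divide by $\tau$, and let $\tau \to 0$. The first entry converges in $H^\alpha(\R)$ by (S1), and the difference quotient converges in $H^{-\alpha}(\R)$. Hence
$$
\pm \frac{d}{dt} \, \frac14 \int_\R |u|^4 = (F(u), \partial_t u) = (F(u), -i\Ldif u) = -(\Ldif u, -iF(u)),
$$
which cancels the derivative of the quadratic part.
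\end{proof}

\end{document}
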